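\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{When are algebras of an endofunctor enriched in its coalgebras?}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers

\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathbb I}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\CoAlg}{\mathsf{CoAlg}}
\newcommand{\uAlg}{\underline{\mathsf{Alg}}}
\newcommand{\ihom}[2]{\underline{\C}(#1,#2)}
\newcommand{\meas}{\mathsf m}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Ult}{\mathsf{Ult}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\maketitle

\begin{abstract}
North and P\'eroux showed that the algebras of an accessible lax monoidal endofunctor on a locally presentable closed symmetric monoidal category are enriched in its coalgebras. We replace accessibility and local presentability by a necessary and sufficient condition: under mild exactness hypotheses, the enrichment exists precisely when cofree coalgebras do. On sets no hypothesis is needed. There the enrichment is automatically tensored, and the tensors alone exist precisely when $|F\mu|\le\mu$ for arbitrarily large cardinals $\mu$. Whether this growth bound also suffices for the enrichment is independent of ZFC: it does in the constructible universe, and it does not if there is a strongly compact cardinal. We also show that terminal $C$-initial algebras always exist in the setting of North and P\'eroux.
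\end{abstract}

\section{Introduction}

Categorical semantics models an inductive data type as the initial algebra of an endofunctor $F$, and a coinductive one as the terminal coalgebra. These objects are usually obtained by assuming that $F$ is accessible, which on sets means that the operations of $F$ have bounded arity. The assumption is convenient, but it is well known that initial algebras and terminal coalgebras can exist without it \cite{AT90,AK95,AP01}.

A separate line of work, beginning with Sweedler \cite{Swe69} and generalized for instance in \cite{HLV17}, enriches algebras over a field in coalgebras. North and P\'eroux brought the two together \cite[Thm.~31]{NP23}. They proved that if $\C$ is a locally presentable closed symmetric monoidal category and $F$ is accessible and lax symmetric monoidal, then $F$-algebras are enriched, tensored and powered over $F$-coalgebras. With Mulder, they later showed that the category of coalgebras is closed, noted that symmetry is inessential \cite{MNP24}, and made the construction functorial \cite{MNP25}. The enrichment theorems of all three papers assume local presentability and accessibility.

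In this paper we determine what the enrichment really requires. Our main result (\cref{thm:main}) says that, under mild exactness hypotheses, \emph{the enrichment exists if and only if $F$ has cofree coalgebras}. It contains the theorem of North and P\'eroux, and it covers functors that are not accessible and categories that are not locally presentable. The hypothesis it places on $F$ cannot be deleted (\cref{ex:preorders}). On $\Set$, however, the equivalence holds for every lax symmetric monoidal functor, and the enrichment is then always tensored (\cref{thm:sets}). The same theorem shows that the tensors alone exist if and only if $|F\mu|\le\mu$ for arbitrarily large cardinals $\mu$.

One would like this growth bound to be the whole answer, since it can be checked by counting. We prove that it is the whole answer in G\"odel's constructible universe, and that it is not if there is a strongly compact cardinal (\cref{thm:growth}). Along the way we show that, under the generalized continuum hypothesis (GCH), a set functor with $|F\mu|\le\mu$ for one uncountable regular $\mu$ has a terminal coalgebra (\cref{cor:regular}). The case where $\mu$ is the size of the initial algebra was announced by Ad\'amek \cite{Ada19}, who later withdrew the proof and recovered the result for precontinuous functors \cite{Ada21}. Earlier, Ad\'amek and Koubek had obtained terminal coalgebras from pairs of fixed points \cite{AK95}. Finally, we answer a question from \cite[Sec.~4]{NP23} by constructing terminal $C$-initial algebras (\cref{thm:initial}). All of this is developed in \cref{sec:general}.

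Before that, \cref{sec:example} works through a family of set functors that extends $\id+1$ and exhibits each of the behaviours above.

The classical theory already suggests our criterion, so we end this introduction by recalling how. Sweedler constructs the universal measuring coalgebra from a $k$-algebra $A$ to a $k$-algebra $B$ inside the cofree coalgebra on $\hom_k(A,B)$. In the other direction, a measuring $C\otimes k[x]\to B$ is just a linear map $C\to B$, so the universal measuring coalgebra from $k[x]$ to $B$ is the cofree coalgebra on $B$. For an endofunctor we cannot assume that a free algebra like $k[x]$ exists. We will see that an algebra with constant structure map can take its place.

\section{Illustrative example: \texorpdfstring{$\id+G+1$}{id + G + 1}}\label{sec:example}

In this section we study $F_G:=\id+G+1$, where $G$ is an arbitrary endofunctor of $\Set$. The choice $G=\emptyset$ gives the running example of \cite{NP23}.

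After fixing notation in \cref{ssec:prelim}, we find a necessary condition for the enrichment in \cref{ssec:constant}. In \cref{ssec:inaccessible} we meet a functor that is not accessible but satisfies this condition. In \cref{ssec:ultra} we meet one for which the answer depends on large cardinals. Throughout the paper we work in ZFC, and longer proofs are given in the appendix.

\subsection{Preliminaries}\label{ssec:prelim}

Write $\bot$ for the element of the last summand of $F_G$. For $x\in X$, $y\in Y$, $s\in GX$ and $s'\in GY$, define $\nabla\colon F_GX\times F_GY\to F_G(X\times Y)$ by
\[
\nabla(x,y)=(x,y),\qquad \nabla(x,s')=G(x,-)(s'),\qquad \nabla(s,y)=G(-,y)(s),
\]
and send all other pairs to $\bot$. Here $(x,-)\colon Y\to X\times Y$ and $(-,y)\colon X\to X\times Y$ are the evident maps. Let $\eta\colon 1\to F_G1$ be the first coprojection. An iterated product, however bracketed, is a tuple if all factors come from $\id$. It is the image of the $G$-factor if there is exactly one and the others come from $\id$, and it is $\bot$ otherwise. So $F_G$ is lax symmetric monoidal.

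Let $F=F_G$. A \emph{measuring} from an algebra $(A,\alpha)$ to an algebra $(B,\beta)$ by a coalgebra $(C,\chi)$ is a function $f\colon C\times A\to B$ such that
\begin{equation}\label{eq:measuring}
f(c,\alpha(t))=\beta\big(Ff(\nabla(\chi(c),t))\big)\qquad\text{for all }c\in C,\ t\in FA.
\end{equation}
A measuring is \emph{universal} if every measuring from $A$ to $B$ arises from it along a unique coalgebra homomorphism. The coalgebras of the universal measurings are the hom-objects of the enrichment.

\subsection{Measuring constant algebras}\label{ssec:constant}

A \emph{cofree coalgebra} on $X$ is a coalgebra $\Cof X$ with a map $\varepsilon\colon\Cof X\to X$ such that every map from a coalgebra to $X$ is $\varepsilon h$ for a unique homomorphism $h$. Equivalently, it is a terminal coalgebra of $X\times F(-)$.

\begin{example}[cf. \cref{prop:converse}]\label{ex:constant}
Give $2=\{0,1\}$ the algebra structure that is constant at $0$, and give a set $X$ the structure that is constant at some $x_0\in X$. Then \cref{eq:measuring} says only that $f(c,0)=x_0$, and it leaves $f(-,1)\colon C\to X$ arbitrary. So a universal measuring from $2$ to $X$ is the same thing as a cofree coalgebra on $X$.
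\end{example}

This restricts the growth of $F$. Let $X$ be infinite and suppose that $Z=\Cof X$ exists. It is nonempty, since the coalgebra $(1,\eta)$ maps to it, and so $FZ$ is nonempty too. By Lambek's lemma $Z\cong X\times FZ$, which gives $|X|\le|Z|$ and $|FZ|\le|Z|$.

\begin{definition}
A cardinal $\mu$ is \emph{pre-fixed} for a set functor $F$ if $\mu$ is infinite and $|F\mu|\le\mu$.
\end{definition}

Thus the enrichment can exist only if $F$ has arbitrarily large pre-fixed cardinals. It fails, for instance, when $G$ is the powerset functor $\Pow$.

\subsection{Beyond accessibility}\label{ssec:inaccessible}

For a class $\Gamma$ of infinite cardinals, let $\Pow_\Gamma X$ consist of $\emptyset$ and the subsets of $X$ whose cardinality is in $\Gamma$. Let $\Pow_\Gamma f$ send $S$ to $f[S]$ if $f$ is injective on $S$, and to $\emptyset$ otherwise. Ad\'amek and Porst used such functors to separate accessibility from the existence of cofree coalgebras \cite{AP01}. The next two examples take $F=F_G$ with $G=\Pow_\Gamma$, and they rely on the general theory below.

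\begin{example}\label{ex:sparse}
Let $\Gamma$ be the class of uncountable strong limit cardinals. Then $F$ is not accessible, because for $\nu\in\Gamma$ the element $\nu\in\Pow_\Gamma\nu$ comes from no proper subset of $\nu$.

Given a set $X$, choose an infinite successor cardinal $\theta\ge|X|$ and put $\mu=2^\theta$. No member of $\Gamma$ lies in the interval $[\theta,\mu]$, so all members of $\Pow_\Gamma\mu$ have size less than $\theta$. As $\mu^\theta=\mu$, \cref{prop:terminal} applies to $X\times F(-)$. So $F$ has cofree coalgebras, and by \cref{thm:sets} its algebras are enriched, tensored and powered over its coalgebras.
\end{example}

\begin{example}
Let $\Gamma$ consist of all cardinals above $\mu=2^{\aleph_1}$. By \cref{prop:terminal} with $\theta=\aleph_1$, the functor $F$ has a terminal coalgebra. But $|F\lambda|\ge2^\lambda$ for all $\lambda>\mu$. So a terminal coalgebra is not enough for the enrichment.
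\end{example}

\subsection{Countably complete ultrafilters}\label{ssec:ultra}

Let $\Ult X$ be the set of ultrafilters on $X$ that are closed under countable intersections. On maps, put $\Ult f(U)=\{E: f^{-1}E\in U\}$.

\begin{lemma}\label{lem:ult}
The functor $F_\Ult$ has arbitrarily large pre-fixed cardinals.
\end{lemma}
\begin{proof}
Let $\mu$ be a strong limit cardinal that is the supremum of smaller cardinals $\mu_n$, $n<\omega$. Each member of $\Ult\,\mu$ contains some $\mu_n$. Hence $|\Ult\,\mu|\le\sum_n2^{2^{\mu_n}}=\mu$.
\end{proof}

If there is no measurable cardinal, then $\Ult\cong\id$ and the enrichment exists by \cite{NP23}. A stronger large cardinal destroys it. Recall that an uncountable regular cardinal $\kappa$ is \emph{strongly compact} if every proper $\kappa$-complete filter on any set extends to a $\kappa$-complete ultrafilter \cite[Ch.~20]{Jec03}. The following proof uses a variant of Hausdorff's independent families.

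\begin{proposition}\label{prop:compact}
Let $\kappa$ be strongly compact, and let $K$ be the set of subsets of $\kappa$ of size less than $\kappa$. Then $F_\Ult$ has no cofree coalgebra on $K$. Hence there is no universal measuring from $2$ to $K$.
\end{proposition}
\begin{proof}
Suppose that $Z=\Cof K$ exists, and take a cardinal $\lambda>|Z|$. Let $C$ be the set of pairs $(s,a)$ with $s\subseteq\lambda$, $|s|<\kappa$ and $a\in K$. Writing $\otp$ for order type, put
\[
E_\xi=\{(s,a)\in C:\otp(s\cap\xi)\in a\}\qquad(\xi<\lambda).
\]
Let $P,Q\subseteq\lambda$ be disjoint and of size less than $\kappa$. Put $s=P\cup Q$ and $a=\{\otp(s\cap\xi):\xi\in P\}$. Since $\xi\mapsto\otp(s\cap\xi)$ is injective on $s$, the pair $(s,a)$ lies in $E_\xi$ for all $\xi\in P$ and for no $\xi\in Q$.

It follows that for each $(s,a)\in C$, the sets $E_\xi$ with $\xi\in s$ and the sets $C\setminus E_\xi$ with $\xi\notin s$ generate a proper $\kappa$-complete filter. Extend it to some $U_{s,a}\in\Ult\,C$. Then
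\begin{equation}\label{eq:code}
E_\xi\in U_{s,a}\iff\xi\in s.
\end{equation}
The map $(s,a)\mapsto U_{s,a}$ makes $C$ a coalgebra of $F_\Ult$. Let $h\colon C\to Z$ be the homomorphism with $\varepsilon h(s,a)=a$. If $h(s,a)=h(s',a')$, then $a=a'$ and $\Ult\,h(U_{s,a})=\Ult\,h(U_{s',a'})$.

We show by induction on $\xi\le\lambda$ that $h(s,a)=h(s',a')$ always implies $s\cap\xi=s'\cap\xi$. Zero and limit stages are clear. Suppose the claim holds for $\xi<\lambda$. Membership of $(s,a)$ in $E_\xi$ depends only on $s\cap\xi$ and $a$, so $E_\xi$ is a union of fibres of $h$. Thus $h(s,a)=h(s',a')$ implies that $E_\xi\in U_{s,a}$ if and only if $E_\xi\in U_{s',a'}$. By \cref{eq:code}, the claim holds for $\xi+1$.

So $h$ is injective, although $|C|\ge\lambda>|Z|$. The last assertion follows from \cref{ex:constant}.
\end{proof}

\section{General theory}\label{sec:general}

From now on, $(\C,\otimes,\I)$ is a closed symmetric monoidal category with finite limits and finite colimits. Its internal hom is $\ihom--$ and its terminal object is $1$. Unless stated otherwise, $(F,\nabla,\eta)$ is a lax symmetric monoidal endofunctor of $\C$, with categories $\Alg$ of algebras and $\CoAlg$ of coalgebras.

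\subsection{Measuring coalgebras}

We first recall what we need from \cite[Sec.~3]{NP23}.

\begin{definition}[cf. \cref{eq:measuring}]
A \emph{measuring} from $(A,\alpha)$ to $(B,\beta)$ by $(C,\chi)$ is a map $\phi\colon C\otimes A\to B$ with
\[
\phi\circ(C\otimes\alpha)=\beta\circ F\phi\circ\nabla\circ(\chi\otimes FA).
\]
We write $\meas_C(A,B)$ for the set of these. A coalgebra $\uAlg(A,B)$ representing $\meas_-(A,B)$ is a \emph{universal measuring coalgebra}. An algebra $C\triangleright A$ representing $\meas_C(A,-)$ is a \emph{measuring tensor}.
\end{definition}

The following facts from \cite{NP23} use neither local presentability nor accessibility. The category $\CoAlg$ is symmetric monoidal: its unit is $(\I,\eta)$, and $C\otimes D$ has the structure $\nabla\circ(\chi_C\otimes\chi_D)$. Measurings by $\I$ are algebra homomorphisms. Measurings $\phi\colon C\otimes A\to B$ and $\psi\colon D\otimes B\to T$ compose to a measuring $\psi\circ(D\otimes\phi)$ by $D\otimes C$. The map $\nabla$ induces $\widetilde\nabla\colon F\ihom XY\to\ihom{FX}{FY}$, which makes $\ihom CB$ into the \emph{convolution algebra} $[C,B]$. There are natural isomorphisms
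\begin{equation}\label{eq:conv}
\meas_C(A,B)\cong\Alg(A,[C,B]),\qquad[D,[C,B]]\cong[D\otimes C,B].
\end{equation}

\begin{definition}
We say that \emph{the enrichment exists} if $\uAlg(A,B)$ exists for all algebras $A$ and $B$.
\end{definition}

Nothing is lost by this definition. In any enrichment of $\Alg$ over $\CoAlg$ whose powers are the convolution algebras, \cref{eq:conv} forces the hom-objects to be universal measuring coalgebras.

\subsection{Equalizers and cofree coalgebras}

Our hypothesis on $F$ will be that $\CoAlg$ has equalizers. The next lemma collects known situations in which it does \cite{AR94,Lin69,Ada77,GS01}.

\begin{lemma}[Proof in \cref{app:equalizers}]\label{lem:equalizers}
The category $\CoAlg$ has equalizers in each of the following cases.
\begin{enumerate}
\item $\C$ is locally presentable and $F$ is accessible.
\item $\C$ is cocomplete and has a factorization system $(\mathcal E,\mathcal M)$ with $\mathcal E$ consisting of epimorphisms and $\mathcal M$ of monomorphisms, $\C$ is $\mathcal M$-well-powered, and $F$ preserves $\mathcal M$.
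\item $\C$ is the category of sets, or of vector spaces over a field, and $F$ is arbitrary.
\end{enumerate}
The category $\Alg$ has coequalizers in the first and third cases, and in the dual of the second.
\end{lemma}

The next argument is the equalizer construction of \cite[Sec.~3.3]{NP23}, stated so that it also yields internal homs.

\begin{lemma}\label{lem:represent}
Suppose that $F$ has cofree coalgebras and $\CoAlg$ has equalizers. For any $u\colon X\to Y$ and $v\colon FX\to Y$ in $\C$, the following presheaf on $\CoAlg$ is representable.
\[
(C,\chi)\longmapsto\{g\colon C\to X\mid u\circ g=v\circ Fg\circ\chi\}
\]
\end{lemma}
\begin{proof}
Let $(Z,\zeta)=\Cof X$. The maps $u\varepsilon$ and $v\circ F\varepsilon\circ\zeta$ from $Z$ to $Y$ induce two homomorphisms $Z\rightrightarrows\Cof Y$. Let $h\colon C\to Z$ be the homomorphism corresponding to $g=\varepsilon h$. Its composites with these two correspond to $ug$ and to $v\circ F\varepsilon\circ\zeta\circ h=v\circ Fg\circ\chi$. So their equalizer represents the presheaf.
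\end{proof}

The converse needs no assumption on $F$.

\begin{proposition}[cf. \cref{ex:constant}]\label{prop:converse}
If the enrichment exists, then $\Cof X$ exists for every object $X$ admitting a map $p\colon1\to X$.
\end{proposition}
\begin{proof}
Let $A$ be $\I+1$ with the structure $FA\to1\to\I+1$, and let $B$ be $X$ with the structure $FX\to1\xrightarrow{p}X$. Since $C\otimes A\cong C+(C\otimes1)$, a map $C\otimes A\to X$ is a pair of maps $g\colon C\to X$ and $g'\colon C\otimes1\to X$. It is a measuring exactly when the composite of $g'$ with $C\otimes FA\to C\otimes1$ is constant at $p$. This condition does not involve $g$, and it holds when $g'$ is constant at $p$.

Hence the presheaf $(C,\chi)\mapsto\C(C,X)$ is a retract of $\meas_-(A,B)$, which is representable. It remains to see that idempotents split in $\CoAlg$. If an idempotent endomorphism of $(M,\chi)$ splits in $\C$ as $s\circ r$ through $R$, then $Fr\circ\chi\circ s$ is a coalgebra structure on $R$ for which $r$ and $s$ are homomorphisms.
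\end{proof}

\subsection{Measuring as an enrichment}

We can now state the main theorem. Its last part assumes that the coprojections $X\to X+1$ are regular monomorphisms. This holds when $\C$ is extensive, for example in any topos, and when $\C$ has a zero object.

\begin{theorem}\label{thm:main}
Suppose that $\CoAlg$ has equalizers.
\begin{enumerate}
\item If $F$ has cofree coalgebras, then the enrichment exists. Moreover $\CoAlg$ is closed, and $\Alg$ is enriched and powered over $\CoAlg$ via $\uAlg(-,-)$ and $[-,-]$.
\item If in addition $F$ has free algebras and $\Alg$ has coequalizers, then all measuring tensors exist, and they make $\Alg$ tensored over $\CoAlg$.
\item If every coprojection $X\to X+1$ is a regular monomorphism, then the enrichment exists if and only if $F$ has cofree coalgebras.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) A map $C\otimes A\to B$ is a measuring exactly when its adjunct $g\colon C\to\ihom AB$ satisfies $\alpha^*\circ g=\beta_*\widetilde\nabla\circ Fg\circ\chi$. So $\uAlg(A,B)$ exists by \cref{lem:represent}. Likewise, for coalgebras $D$ and $E$, a map $C\otimes D\to E$ is a homomorphism exactly when its adjunct satisfies $(\chi_E)_*\circ g=\chi_D^*\widetilde\nabla\circ Fg\circ\chi$. So $\CoAlg$ is closed by the same lemma.

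Let $\ev$ denote the universal measurings. The measurings $\ev\circ(\id\otimes\ev)$ and $\I\otimes A\cong A$ induce the composition and the identities. The two sides of each associativity or unit axiom induce the same measuring, so they are equal. For a coalgebra $D$, \cref{eq:conv} gives $\meas_D(A,[C,B])\cong\meas_{D\otimes C}(A,B)$. By the Yoneda lemma, $\uAlg(A,[C,B])$ is the internal hom from $C$ to $\uAlg(A,B)$, so $[C,B]$ is a power.

(2) We follow \cite[Sec.~3.2]{NP23}. Let $i\colon C\otimes A\to\Fr(C\otimes A)$ be the unit of the free algebra, and let $a$ be the structure of that algebra. The maps $i\circ(C\otimes\alpha)$ and $a\circ Fi\circ\nabla\circ(\chi\otimes FA)$ induce two homomorphisms $\Fr(C\otimes FA)\rightrightarrows\Fr(C\otimes A)$. A map $C\otimes A\to B$ is a measuring exactly when the induced homomorphism coequalizes them, so their coequalizer is $C\triangleright A$. It is a tensor because
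\[
\meas_D(C\triangleright A,B)\cong\meas_C(A,[D,B])\cong\meas_{D\otimes C}(A,B).
\]

(3) One direction is (1). For the other, write $X$ as the equalizer of two maps $X+1\rightrightarrows Y$. Both $X+1$ and $Y$ receive a map from $1$, so they have cofree coalgebras by \cref{prop:converse}. The equalizer of the induced pair $\Cof(X+1)\rightrightarrows\Cof Y$ is cofree on $X$.
\end{proof}

If $\C$ is locally presentable and $F$ is accessible, then free algebras and cofree coalgebras exist. In that case (1), (2) and \cref{lem:equalizers} give back the theorem of \cite{NP23} and the closedness result of \cite{MNP24}. On vector spaces, (3) holds for every lax symmetric monoidal functor.

\begin{example}
Directed complete partial orders form a complete and cocomplete cartesian closed category. It is not locally presentable: for each infinite regular $\lambda$, the ordinal $\lambda+1$ is the colimit of the ordinals $\xi+1$ with $\xi<\lambda$, so the one-point object is not presentable. The functor $\id+1$ preserves connected limits and connected colimits. Hence $\CoAlg$ has equalizers, $\Alg$ has coequalizers, and the usual $\omega$-chains produce cofree coalgebras and free algebras. So all of \cref{thm:main} applies.
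\end{example}

The hypothesis on equalizers cannot be deleted, even when the base category is as good as in \cite{NP23}. The example below is in the spirit of Ad\'amek's category of algebras without coequalizers \cite{Ada77}.

\begin{example}[Details in \cref{app:preorders}]\label{ex:preorders}
The category of preorders is locally presentable, extensive and cartesian closed. It carries a lax symmetric monoidal endofunctor that has free algebras and cofree coalgebras, together with a two-element algebra $A$ for which $\uAlg(A,A)$ does not exist.
\end{example}

\subsection{Endofunctors of sets}

For $\C=(\Set,\times,1)$ we can remove all side conditions and characterize the tensors as well. Our tool is the filter attached to an element of a set functor, which goes back to Trnkov\'a and Koubek \cite{Trn71,Kou71}. The definition and lemma below apply to any functor $F\colon\Set\to\Set$.

\begin{definition}
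A subset $Y\subseteq X$ is a \emph{support} of $t\in FX$ if $Fu(t)=Fv(t)$ for all maps $u,v\colon X\to W$ that agree on $Y$.
\end{definition}

\begin{lemma}\label{lem:support}
Let $t\in FX$.
\begin{enumerate}
\item The supports of $t$ form a filter on $X$, possibly improper.
\item Let $Y$ be a support of $t$. Then $f[Y]$ is a support of $Ff(t)$ for every $f\colon X\to X'$. If $Y\neq\emptyset$, then $t$ is in the image of $FY\to FX$.
\item Let $\mu\ge|X|$ be pre-fixed, and let $\theta$ be the least cardinal with $\mu^\theta>\mu$. Then every function $r\colon X\to\theta$ is bounded below $\theta$ on some support of $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $X$ is a support, and so is any superset of a support. Let $Y$ and $Y'$ be supports, and let $u$ and $v$ agree on $Y\cap Y'$. The map $w$ equal to $u$ on $Y$ and to $v$ elsewhere agrees with $v$ on $Y'$. So $Fu(t)=Fw(t)=Fv(t)$.

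(2) The first claim is immediate. For the second, take $e\colon X\to X$ with image $Y$ that fixes $Y$ pointwise. Then $t=Fe(t)$.

(3) We may assume $X\neq\emptyset$. Note that $\omega\le\theta\le\mu$. The set $M$ of sequences in $\mu$ of length less than $\theta$ therefore has size $\mu$, and so $|F(X\times M)|\le\mu$. For $s\in\mu^\theta$ define $g_s\colon X\to X\times M$ by $g_s(x)=(x,s\rest r(x))$. As $\mu^\theta>\mu$, there are $s\neq s'$ with $Fg_s(t)=Fg_{s'}(t)$.

Let $Y$ be the set on which $g_s$ and $g_{s'}$ agree. On $Y$, the function $r$ is bounded by the first position where $s$ and $s'$ differ. To see that $Y$ is a support, let $u$ and $v$ agree on $Y$. Put $k(x,m)=u(x)$ if $m=s\rest r(x)$, and $k(x,m)=v(x)$ otherwise. Then $kg_s=u$ and $kg_{s'}=v$, so $Fu(t)=Fv(t)$.
\end{proof}

We will often use that a nonempty set $W$ with $|W|\le\mu$ is a retract of $\mu$. It follows that $|FW|\le|F\mu|$. By (2), it also follows that any bound on the size of supports for $F\mu$ holds for $FW$.

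\begin{theorem}[Proof in \cref{app:sets}]\label{thm:sets}
Let $F$ be any lax symmetric monoidal endofunctor of $\Set$. The following are equivalent.
\begin{description}
\item[(T1)] All measuring tensors exist.
\item[(T2)] $F$ has free algebras.
\item[(T3)] $F$ has arbitrarily large pre-fixed cardinals.
\end{description}
The following are also equivalent, and they imply the conditions above.
\begin{description}
\item[(E1)] The enrichment exists.
\item[(E2)] $F$ has cofree coalgebras.
\item[(E3)] $\CoAlg$ is closed, and $\Alg$ is enriched, tensored and powered over it via $\uAlg(-,-)$, $-\triangleright-$ and $[-,-]$.
\end{description}
\end{theorem}

The implication from (T3) to (T2) is classical \cite{AT90}. We include a short proof of it in the appendix.

\subsection{The enrichment and the growth of the functor}

We now ask whether (T3) implies (E1). The difficulty is that a pre-fixed cardinal $\mu$ constrains $F$ only on sets of size at most $\mu$, whereas a terminal coalgebra must receive maps from coalgebras of every size. The following proposition bridges this gap. It needs no monoidal structure and no axiom beyond ZFC.

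\begin{proposition}[Proof in \cref{app:terminal}]\label{prop:terminal}
Let $F$ be a set functor, let $\mu$ be pre-fixed for $F$, and let $\theta\le\mu$ be an uncountable regular cardinal with $\mu^{<\theta}=\mu$ and $\mu^\theta\le\mu^+$. Suppose that every element of $F\mu$ has a support of size less than $\theta$. Then $F$ has a terminal coalgebra, of size at most $\mu$.
\end{proposition}

Under GCH, an infinite cardinal $\mu$ of cofinality $\theta$ satisfies $\mu^{<\theta}=\mu$ and $\mu^\theta=\mu^+$ \cite[Ch.~5]{Jec03}. So its cofinality is the cardinal $\theta$ of \cref{lem:support}(3).

\begin{corollary}\label{cor:regular}
Assume GCH. A set functor with an uncountable regular pre-fixed cardinal $\mu$ has a terminal coalgebra of size at most $\mu$.
\end{corollary}
\begin{proof}
By \cref{lem:support}(3) applied to the identity of $\mu$, every element of $F\mu$ has a support of size less than $\mu$. Now apply \cref{prop:terminal} with $\theta=\mu$.
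\end{proof}

Singular pre-fixed cardinals are where large cardinals interfere, as in \cref{lem:ult}. An ultrafilter on an infinite set $Y$ is \emph{uniform} if all its members have size $|Y|$. It is \emph{regular} if it contains a family of $|Y|$ sets such that each point lies in only finitely many of them. Consider the following statement.
\begin{description}
\item[(R)] Every uniform ultrafilter on an infinite set is regular.
\end{description}
Donder proved (R) in the core model, and in particular under the axiom of constructibility $V=L$ \cite{Don88}. That axiom also implies GCH. Ad\'amek, Koubek and Trnkov\'a have used (R) to study left exact functors \cite{AKT01}.

\begin{theorem}\label{thm:growth}
Consider the assertion that, for every lax symmetric monoidal endofunctor $F$ of $\Set$, the enrichment exists if and only if $F$ has arbitrarily large pre-fixed cardinals.
\begin{enumerate}
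\item The assertion holds under GCH and (R), and in particular if $V=L$.
\item The assertion fails if there is a strongly compact cardinal.
\end{enumerate}
So it is independent of ZFC, provided that a strongly compact cardinal is consistent with ZFC.
\end{theorem}
\begin{proof}
Part (2) follows from \cref{lem:ult} and \cref{prop:compact}.

For (1), by \cref{thm:sets} it suffices to derive (E2) from (T3). Fix a set $X$ and put $H=X\times F(-)$. This functor also has arbitrarily large pre-fixed cardinals, and we must show that it has a terminal coalgebra. Put $\nu=(|H\omega|+\aleph_0)^+$. Choose $\mu\ge\nu$ pre-fixed for $H$, and let $\theta$ be its cofinality.

We claim that each $t\in H\mu$ has a support of size less than $\theta$. If not, then the supports of $t$ and the complements of the subsets of size less than $\theta$ have the finite intersection property. So they lie in an ultrafilter $U$ on $\mu$. Take $Y\in U$ of least size. Then $|Y|\ge\theta$ and $U$ is uniform on $Y$. By (R) there are subsets $Y_\xi\in U$ of $Y$, for $\xi<\theta$, such that each point lies in finitely many of them. Define $r\colon\mu\to\theta$ by $r(x)=\max(\{0\}\cup\{\xi:x\in Y_\xi\})$. As $r\ge\xi$ on $Y_\xi$, this function is bounded on no member of $U$. This contradicts \cref{lem:support}(3).

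If $\theta$ is uncountable, then \cref{prop:terminal} finishes the proof. If $\theta=\omega$, then every element of $H\nu$ has a finite support, so it comes from a nonempty finite subset of $\nu$. Hence $|H\nu|\le\nu\cdot|H\omega|\le\nu$, and \cref{cor:regular} applies to $\nu$.
\end{proof}

\subsection{Terminal \texorpdfstring{$C$}{C}-initial algebras}

We return to a general $\C$. For a coalgebra $C$, an algebra $A$ is \emph{$C$-initial} if $\meas_C(A,B)$ is a singleton for every algebra $B$ \cite{NP23,MNP25}. North and P\'eroux computed terminal $C$-initial algebras in examples and asked for conditions under which they exist. The hypotheses below are weaker than the ones they work under.

\begin{theorem}\label{thm:initial}
Suppose that $\C$ is complete and well-powered, and that $F$ has an initial algebra $N$. Then for every coalgebra $C$ the terminal $C$-initial algebra exists. It is a subalgebra of $C^*=[C,N]$.
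\end{theorem}
\begin{proof}
By a subalgebra we mean a homomorphism that is monic in $\C$. Limits in $\Alg$ are computed in $\C$, so arbitrary intersections of subalgebras exist. By \cref{eq:conv}, each $C$-initial algebra $A$ has a unique homomorphism $u_A\colon A\to C^*$. Let $T$ be the intersection of all subalgebras of $C^*$ through which every $u_A$ factors.

For any algebra $B$ there is a homomorphism $T\to[C,N]\to[C,B]$. Suppose that $f,g\colon T\to[C,B]$ are two homomorphisms. They agree after composition with each $A\to T$, because $A$ is $C$-initial. So every $u_A$ factors through their equalizer, which must therefore be all of $T$. Thus $f=g$, and $T$ is $C$-initial.

Each $C$-initial algebra $A$ maps to $T$. It does so uniquely, because $u_A$ is unique and $T\to C^*$ is monic.
\end{proof}

\section{Conclusions \& Vista}

We have shown that the enrichment of algebras in coalgebras is governed by cofree coalgebras, and that accessibility is just one way of obtaining these. On sets this criterion holds with no further assumption. The simpler criterion that $|F\mu|\le\mu$ for arbitrarily large $\mu$ always characterizes the tensors. It characterizes the enrichment in the constructible universe, but not in the presence of a strongly compact cardinal.

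Two questions remain open. First, our two set-theoretic hypotheses are far apart, and we do not know the exact consistency strength of a set functor that satisfies (T3) but has no cofree coalgebra on some set. In particular, we do not know whether GCH can be omitted from \cref{thm:growth}(1). Second, outside $\Set$ we have given only a sufficient condition for the tensors. It would be interesting to know over which categories they force the existence of free algebras.

\begin{thebibliography}{99}

\bibitem{Ada77}
J.~Ad\'amek.
\newblock Colimits of algebras revisited.
\newblock {\em Bull. Austral. Math. Soc.}, 17:433--450, 1977.

\bibitem{Ada19}
J.~Ad\'amek.
\newblock On terminal coalgebras derived from initial algebras.
\newblock In {\em CALCO 2019}, volume 139 of {\em LIPIcs}, 2019.

\bibitem{Ada21}
J.~Ad\'amek.
\newblock Algebraic cocompleteness and finitary functors.
\newblock {\em Log. Methods Comput. Sci.}, 17(2), 2021. arXiv:2102.06532.

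\bibitem{AK95}
J.~Ad\'amek and V.~Koubek.
\newblock On the greatest fixed point of a set functor.
\newblock {\em Theoret. Comput. Sci.}, 150:57--75, 1995.

\bibitem{AKT01}
J.~Ad\'amek, V.~Koubek, and V.~Trnkov\'a.
\newblock How large are left exact functors?
\newblock {\em Theory Appl. Categ.}, 8(13):377--390, 2001.

\bibitem{AP01}
J.~Ad\'amek and H.-E. Porst.
\newblock From varieties of algebras to covarieties of coalgebras.
\newblock {\em Electron. Notes Theor. Comput. Sci.}, 44(1), 2001.

\bibitem{AR94}
J.~Ad\'amek and J.~Rosick\'y.
\newblock {\em Locally Presentable and Accessible Categories}.
\newblock Cambridge University Press, 1994.

\bibitem{AT90}
J.~Ad\'amek and V.~Trnkov\'a.
\newblock {\em Automata and Algebras in Categories}.
\newblock Kluwer, 1990.

\bibitem{Don88}
H.-D. Donder.
\newblock Regularity of ultrafilters and the core model.
\newblock {\em Israel J. Math.}, 63:289--322, 1988.

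\bibitem{GS01}
H.~P. Gumm and T.~Schr\"oder.
\newblock Products of coalgebras.
\newblock {\em Algebra Universalis}, 46:163--185, 2001.

\bibitem{HLV17}
M.~Hyland, I.~L\'opez Franco, and C.~Vasilakopoulou.
\newblock Hopf measuring comonoids and enrichment.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 115(5):1118--1148, 2017.

\bibitem{Jec03}
T.~Jech.
\newblock {\em Set Theory}.
\newblock Springer, third edition, 2003.

\bibitem{Kou71}
V.~Koubek.
\newblock Set functors.
\newblock {\em Comment. Math. Univ. Carolin.}, 12:175--195, 1971.

\bibitem{KP71}
K.~Kunen and K.~Prikry.
\newblock On descendingly incomplete ultrafilters.
\newblock {\em J. Symbolic Logic}, 36:650--652, 1971.

\bibitem{Lin69}
F.~E.~J. Linton.
\newblock Coequalizers in categories of algebras.
\newblock In {\em Seminar on Triples and Categorical Homology Theory}, volume~80 of {\em Lecture Notes in Math.} Springer, 1969.

\bibitem{Maz52}
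S.~Mazur.
\newblock On continuous mappings on Cartesian products.
\newblock {\em Fund. Math.}, 39:229--238, 1952.

\bibitem{MNP24}
L.~Mulder, P.~R. North, and M.~P\'eroux.
\newblock Measuring data types, 2024.
\newblock arXiv:2405.14678.

\bibitem{MNP25}
L.~Mulder, P.~R. North, and M.~P\'eroux.
\newblock Functoriality of enriched data types.
\newblock In {\em MFPS 2025}, volume~5 of {\em ENTICS}, 2025. arXiv:2505.06059.

\bibitem{NP23}
P.~R. North and M.~P\'eroux.
\newblock Coinductive control of inductive data types.
\newblock In {\em CALCO 2023}, volume 270 of {\em LIPIcs}, 2023. arXiv:2303.16793.

\bibitem{Swe69}
M.~E. Sweedler.
\newblock {\em Hopf Algebras}.
\newblock W.~A. Benjamin, 1969.

\bibitem{Trn71}
V.~Trnkov\'a.
\newblock On descriptive classification of set-functors I.
\newblock {\em Comment. Math. Univ. Carolin.}, 12:143--174, 1971.

\end{thebibliography}

\appendix

\section{Appendix}

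\subsection{Proof of \texorpdfstring{\cref{lem:equalizers}}{the lemma on equalizers}}\label{app:equalizers}

\begin{proof}
In the first case $\Alg$ and $\CoAlg$ are locally presentable \cite[Cor.~2.75 and Ex.~2.j]{AR94}, so they are complete and cocomplete.

In the second case, factor a homomorphism $h\colon D\to C$ as $e\colon D\to S$ in $\mathcal E$ followed by $m\colon S\to C$ in $\mathcal M$. Then $Fm\circ(Fe\circ\chi_D)=(\chi_C\circ m)\circ e$ and $Fm\in\mathcal M$. The diagonal fill-in is a coalgebra structure on $S$ for which $e$ and $m$ are homomorphisms. So the image of a homomorphism is a subcoalgebra.

Given homomorphisms $f,g\colon C\to C'$, consider the subcoalgebras $S_i\to C$ in $\mathcal M$ on which $f$ and $g$ agree. Up to isomorphism they form a set, since each $\mathcal M$-subobject carries at most one subcoalgebra structure. Coproducts of coalgebras are computed in $\C$. Let $S$ be the image of $\coprod_iS_i\to C$. As the maps in $\mathcal E$ are epic, $f$ and $g$ agree on $S$, and also on the image of any homomorphism that equalizes them. Such a homomorphism therefore factors through some $S_i$, and so through $S$. The factorization is unique because $S\to C$ is monic. Thus $S$ is the equalizer. The dual argument gives coequalizers in $\Alg$.

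In the third case, take surjections and injections. All surjections split, and so do all injections except those out of the empty set. Every functor preserves split epimorphisms and split monomorphisms. So the argument above applies unless $S=\emptyset$. In that case $D=\emptyset$, and $S$ is trivially a subcoalgebra in a unique way.
\end{proof}

\subsection{Details for \texorpdfstring{\cref{ex:preorders}}{the example on preorders}}\label{app:preorders}

Let $\pi_0X$ be the set of connected components of a preorder $X$. This functor preserves finite products. Put
\[
FX=\Pow(\pi_0X)\sqcup\{z_0,z_1\}.
\]
Order $FX$ so that both $z_i$ are below every element and distinct subsets are incomparable. Let $Ff$ act on subsets by direct image and fix each $z_i$. Then $FX$ is connected, and $Ff$ depends only on $\pi_0f$.

Let $\eta$ pick out the nonempty subset of $\pi_01$. For subsets $S$ and $T$, put
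\[
\nabla(S,T)=S\times T,\qquad\nabla(z_i,T)=\nabla(S,z_i)=z_i,\qquad\nabla(z_i,z_j)=z_{i+j\bmod2}.
\]
This is monotone. Indeed, a pair of subsets is below no other pair, and every other pair is sent to a least element. It is natural, unital and symmetric. It is associative because an iterated product involving some $z_i$ is indexed by the sum of the indices that occur.

\begin{description}
\item[Cofree coalgebras.] Let $Z=X\times FX$, with projections $\varepsilon\colon Z\to X$ and $\varepsilon'\colon Z\to FX$. The map $\pi_0\varepsilon$ is bijective, so $F\varepsilon$ is invertible. Give $Z$ the structure $(F\varepsilon)^{-1}\varepsilon'$. A map $(g,h)\colon C\to Z$ is then a homomorphism exactly when $h=Fg\circ\chi$. So $Z=\Cof X$.

\item[Free algebras.] Let $T=X+F(X+1)$, and let $q\colon T\to X+1$ collapse the second summand. Again $Fq$ is invertible. Give $T$ the structure $FT\xrightarrow{Fq}F(X+1)\to T$. A map $[g,h]\colon T\to B$ is a homomorphism exactly when $h\circ Fq=\beta\circ F[g,h]$. This equation forces $h(z_0)=b$, where $b=\beta(z_0)$. Whenever $h(z_0)=b$, the maps $[g,h]$ and $[g,b]\circ q$ agree on components, and the equation becomes $h=\beta\circ F[g,b]$. This $h$ does send $z_0$ to $b$. So $T=\Fr X$.

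\item[No universal measuring.] Let $A=\{0,1\}$ with $0\le1\le0$. Put $\alpha(z_0)=0$ and $\alpha(t)=1$ for all other $t$. Consider \cref{eq:measuring} for a map $f\colon C\times A\to A$ at an element $c$.

If $\chi(c)=z_i$, then taking $t$ to be a subset gives $f(c,1)=\alpha(z_i)$, while taking $t=z_1$ gives $f(c,1)=\alpha(z_{1-i})$. This is impossible. If $\chi(c)$ is a subset, then the equation says exactly that $f(c,0)=0$ and $f(c,1)=1$.

So the category of measurings from $A$ to $A$ is the category of coalgebras of the functor that sends $X$ to the discrete preorder $\Pow(\pi_0X)$. By Lambek's lemma, a terminal object would be a discrete preorder $Z$ with $Z\cong\Pow Z$. Cantor's theorem rules this out.
\end{description}

\subsection{Proof of \texorpdfstring{\cref{thm:sets}}{the theorem on sets}}\label{app:sets}

\begin{proof}
By \cref{lem:equalizers}, $\CoAlg$ has equalizers and $\Alg$ has coequalizers.

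(T2) $\Rightarrow$ (T1). The coequalizer in the proof of \cref{thm:main}(2) is the measuring tensor. Its construction does not use cofree coalgebras.

(T3) $\Rightarrow$ (T2). The category $\Alg$ is complete and the forgetful functor is continuous, so by the adjoint functor theorem we only need a solution set. Given $X$, choose a pre-fixed $\mu\ge|X|$, and let $\theta$ be least with $\mu^\theta>\mu$. We show that any map from $X$ to a nonempty algebra $(B,\beta)$ lands in a subalgebra of size at most $\mu$.

Let $B_0\subseteq B$ be nonempty, of size at most $\mu$, and contain the image of $X$. Let $B_{\xi+1}$ be the union of $B_\xi$ and the image of $FB_\xi\to FB\to B$, and take unions at limits. Then $|B_\xi|\le\mu$ for all $\xi\le\theta$. Apply \cref{lem:support}(3) to the function that sends an element of $B_\theta$ to the first stage at which it appears. It shows that each $t\in FB_\theta$ has some $B_\xi$ with $\xi<\theta$ as a support. So $t$ comes from $FB_\xi$, and its image in $B$ lies in $B_{\xi+1}$. Thus $B_\theta$ is a subalgebra.

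(T1) $\Rightarrow$ (T3). Let $(A,\alpha)$ be $\{0,1\}$ with the structure that is constant at $0$, and let $\lambda\ge|FA|$ be an infinite cardinal. Let $C$ be the coproduct of $\lambda$ copies of the unit coalgebra. A measuring from $A$ by $C$ is then a $\lambda$-indexed family of homomorphisms out of $A$. So $(T,\tau):=C\triangleright A$ is a coproduct in $\Alg$ of $\lambda$ copies of $A$, with coprojections $\phi_c$.

Give $\lambda\sqcup\{*\}$ the structure that is constant at $*$. The homomorphisms from $A$ to it given by $0\mapsto*$ and $1\mapsto c$ show that the elements $\phi_c(1)$ are distinct. Hence $|T|\ge\lambda$.

We now adapt the proof of Lambek's lemma. In $\Set$, let $P$ be the pushout of the maps $\lambda\times FA\to\lambda\times A$ and $\lambda\times FA\to FT$ that send $(c,t)$ to $(c,\alpha(t))$ and to $F\phi_c(t)$. Call its coprojections $i\colon\lambda\times A\to P$ and $j\colon FT\to P$. The maps $\phi_c$ and $\tau$ induce $p\colon P\to T$. Give $P$ the algebra structure $j\circ Fp$. Then $p$ is a homomorphism, and so is each $i(c,-)$, because
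\[
j\circ Fp\circ F(i(c,-))=j\circ F\phi_c=i(c,-)\circ\alpha.
\]
So there is a homomorphism $s\colon T\to P$ with $s\phi_c=i(c,-)$ for all $c$, and $ps=\id$ by the universal property of $T$. Moreover $spi=i$ and $spj=s\tau=j\circ Fp\circ Fs=j$, so $sp=\id$. Thus $P\cong T$.

The map $j$ is injective outside the image of $\lambda\times FA$. Therefore $|FT|\le|P|+\lambda=|T|$, and $|T|$ is a pre-fixed cardinal that is at least $\lambda$.

Finally, (E1) and (E2) are equivalent by \cref{thm:main}(3). The argument following \cref{ex:constant} applies to any lax monoidal $F$, and it shows that (E2) implies (T3), hence also (T2). So (E2) implies (E3) by \cref{thm:main}(1) and (2). Clearly (E3) implies (E1).
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{prop:terminal}}{the proposition on terminal coalgebras}}\label{app:terminal}

Fix $F$, $\mu$ and $\theta$ as in the statement, and call a set \emph{small} if its size is less than $\theta$. Whenever $|W|\le\mu$, every element of $FW$ has a small support.

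We know nothing about $F$ on sets of size $\mu^+$. The following lemma shows that maps into sets of size at most $\mu$ nevertheless behave well. It adapts Ulam's matrix argument \cite[Ch.~10]{Jec03}. Related arguments were used by Kunen and Prikry for ultrafilters \cite{KP71} and by Mazur for sequentially continuous maps \cite{Maz52}.

\begin{lemma}\label{lem:ulam}
Let $|X|\le\mu^+$, $t\in FX$, $|W|\le\mu$ and $u\colon X\to W$. Then there is $Y\subseteq X$ with $|Y|\le\mu$ such that $Fv(t)=Fu(t)$ for every $v\colon X\to W$ that agrees with $u$ on $Y$.
\end{lemma}
\begin{proof}
If $|X|\le\mu$ we take $Y=X$, so assume that $X=\mu^+$. Suppose that the conclusion fails. Then for each $\gamma<\mu^+$ there is $v_\gamma\colon X\to W$ that agrees with $u$ at all $\delta\le\gamma$ and has $Fv_\gamma(t)\neq Fu(t)$.

Choose an injection $e_\delta\colon\delta\to\mu$ for each $\delta<\mu^+$. Define $d_\gamma\colon X\to\mu$ by $d_\gamma(\delta)=e_\delta(\gamma)$ if $\delta>\gamma$, and $d_\gamma(\delta)=0$ otherwise. Put $w_\gamma=(u,v_\gamma,d_\gamma)\colon X\to W\times W\times\mu$. The element $Fw_\gamma(t)$ has a small support. Let $S_\gamma\subseteq\mu$ be the projection of that support to the third factor.

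Define $k_\gamma(a,b,\xi)$ to be $b$ if $\xi\in S_\gamma$ and $a$ otherwise, and put $v'_\gamma=k_\gamma w_\gamma$. As $k_\gamma$ agrees with the second projection on the support, we get
\begin{equation}\label{eq:differs}
Fv'_\gamma(t)=Fv_\gamma(t)\neq Fu(t).
\end{equation}
Moreover $v'_\gamma$ agrees with $u$ outside $N_\gamma:=\{\delta>\gamma:e_\delta(\gamma)\in S_\gamma\}$.

There are only $\mu^{<\theta}=\mu$ small subsets of $\mu$. So there is a set $J\subseteq\mu^+$ of size $\theta$ on which $S_\gamma$ takes a constant value $S$. For each $\delta$ the set $J_\delta=\{\gamma\in J:\delta\in N_\gamma\}$ is small, since $e_\delta$ maps it injectively into $S$.

Let $W'$ be the set of pairs $(a,\sigma)$, where $a\in W$ and $\sigma$ is a function from a small subset of $J$ to $W$. Then $|W'|\le\mu$. Define $w\colon X\to W'$ by
\[
w(\delta)=\big(u(\delta),\,(v'_\gamma(\delta))_{\gamma\in J_\delta}\big).
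\]
The element $Fw(t)$ has a small support. Since $\theta$ is regular, some $\gamma\in J$ lies outside the domain of $\sigma$ for every $(a,\sigma)$ in that support.

Let $k\colon W'\to W$ be the first projection. Let $k'(a,\sigma)$ be $\sigma(\gamma)$ if this is defined, and $a$ otherwise. Then $kw=u$ and $k'w=v'_\gamma$, and $k$ and $k'$ agree on the support. So $Fv'_\gamma(t)=Fu(t)$, which contradicts \cref{eq:differs}.
\end{proof}

\begin{proof}[Proof of \cref{prop:terminal}]
If $F1=\emptyset$, then the empty coalgebra is the only one. So assume that $F1\neq\emptyset$, and hence that some nonempty coalgebra exists.

Consider the terminal chain: $V_0=1$, $V_{\xi+1}=FV_\xi$, and $V_\xi=\lim_{\zeta<\xi}V_\zeta$ at limit ordinals. Each coalgebra $(C,\chi)$ has a canonical cone $b^C_\xi\colon C\to V_\xi$ with $b^C_{\xi+1}=Fb^C_\xi\circ\chi$, and homomorphisms commute with these cones. In particular no $V_\xi$ is empty. By induction, using $|F\mu|\le\mu$ and $\mu^{<\theta}=\mu$, we have $|V_\xi|\le\mu$ for $\xi<\theta$. Hence $|V_\theta|\le\mu^\theta\le\mu^+$.

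Let $R\subseteq V_\theta$ be the union of the images of all the maps $b^C_\theta$. Write $b^C\colon C\to R$ for the corestrictions and $p_\xi\colon R\to V_\xi$ for the projections. For $x\in C$ and $\xi<\theta$ we have
\begin{equation}\label{eq:unfold}
Fp_\xi\big(Fb^C(\chi(x))\big)=p_{\xi+1}(b^C(x)).
\end{equation}

\emph{Step 1: a coalgebra structure on $R$.} Let $z\in R$. By \cref{eq:unfold} there is $t\in FR$ with $Fp_\xi(t)=p_{\xi+1}(z)$ for all $\xi<\theta$. Apply \cref{lem:ulam} to $t$ and each $p_\xi$. Let $Y$ consist of $z$ and all elements of the resulting $\theta$ sets, so that $|Y|\le\mu$. Take $e\colon R\to R$ with image $Y$ that fixes $Y$ pointwise, and put $\rho(z)=Fe(t)$. Since $p_\xi e$ agrees with $p_\xi$ on $Y$, we obtain
\begin{equation}\label{eq:rho}
Fp_\xi(\rho(z))=p_{\xi+1}(z)\qquad\text{for all }\xi<\theta.
\end{equation}
Also $\rho(z)$ comes from $FY$, so it has a small support. By \cref{eq:rho} and induction on $\xi$, the coalgebra $(R,\rho)$ satisfies $b^R_\xi=p_\xi$ for all $\xi\le\theta$. Thus $b^R=\id_R$.

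\emph{Step 2: $|R|\le\mu$.} Start from $\{z\}$, and for $\omega$ steps adjoin a small support of $\rho(y)$ for each element $y$ obtained so far. The resulting set $S$ is small, as $\theta$ is regular and uncountable. By \cref{lem:support}(2), $\rho(y)$ comes from $FS$ for each $y\in S$. So $S$ carries a coalgebra structure for which the inclusion is a homomorphism, and $z=b^R(z)=b^S(z)$.

Hence every element of $R$ is the image of a point of a coalgebra whose carrier is a cardinal $\nu$ with $0<\nu<\theta$. The number of such pointed coalgebras is at most $\sum_{0<\nu<\theta}\nu\cdot|F\nu|^\nu\le\mu$.

\emph{Step 3: $(R,\rho)$ is terminal.} Let $(C,\chi)$ be any coalgebra and let $x\in C$. Put $t=Fb^C(\chi(x))$ and $t'=\rho(b^C(x))$. By \cref{eq:unfold,eq:rho}, $Fp_\xi(t)=Fp_\xi(t')$ for all $\xi<\theta$. By Step~2, $t$ and $t'$ have a common small support $Y\subseteq R$.

Any two distinct elements of $Y$ are separated by $p_\xi$ for all sufficiently large $\xi<\theta$. Since $\theta$ is regular, a single $p_\xi$ is injective on $Y$. Choose $k\colon V_\xi\to R$ such that $kp_\xi$ is the identity on $Y$. Then
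\[
t=F(kp_\xi)(t)=F(kp_\xi)(t')=t'.
\]
So $b^C$ is a homomorphism. Any homomorphism $h\colon C\to R$ satisfies $h=b^Rh=b^C$, so it is the only one.
\end{proof}

\end{document}
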